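\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title[Subdiffusivity on the IPC in every dimension]{Subdiffusivity of random walk on the invasion percolation cluster in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that simple random walk on the invasion percolation cluster of $\Z^d$ is subdiffusive by a power for every $d\ge2$, even in the intrinsic distance. Almost surely, for all large $n$, the walk needs at least $n^{2+\kappa}$ steps to leave the intrinsic ball of radius $n$. M.~Damron, J.~Hanson and P.~Sosoe obtained such a bound for Euclidean boxes in the plane. We first show that the invaded weights approach $p_c$ at a polynomial rate, starting from the polynomial decay of the critical one-arm probability, which Y.~Feng recently established for all $d\geq 3$. We then replace Kesten's comparison of local times by an isoperimetric inequality for the backbone. In the plane this gives an explicit $\kappa$ in terms of arm exponents. It exceeds the earlier value for the invasion cluster, and also the value found by S.~Ganguly and J.~Lee for the incipient infinite cluster.
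\end{abstract}
\maketitle

\section{Introduction}

H.~Kesten \cite{K1} showed that random walk on the planar incipient infinite cluster (IIC) is subdiffusive. Damron, Hanson and Sosoe \cite{DHS} proved a quenched version for the invasion percolation cluster (IPC) of $\Z^2$. They showed that the exit time $\tau(n)$ from $[-n,n]^2$ almost surely satisfies
\begin{equation}\label{eq:dhs}
\tau(n)\ge n^{2+\frac12\eta_1\eta_2+\epsilon_0}\quad\text{for all large } n,
\end{equation}
where $\epsilon_0>0$, and $\eta_1$, $\eta_2$ are exponents bounding the critical probabilities of one and of two open arms. Their proof depends on planarity through circuits, lowest crossings and near-critical scaling. In this paper we remove the restriction on the dimension, pass from the Euclidean to the intrinsic distance, and raise the planar exponent.

Let $\pi(k)$ be the probability that the origin is connected to distance $k$ in critical bond percolation on $\Z^d$. For every $d\ge2$ there are $C<\infty$ and $\eta_1\in(0,1]$ such that
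\begin{equation}\label{eq:onearm}
\pi(k)\le Ck^{-\eta_1},\qquad k\ge1.
\end{equation}
This follows from the Russo-Seymour-Welsh estimates when $d=2$, and from \cite{KN2,FH} when $d\ge11$. For all $d\ge3$ it is a recent theorem of Feng \cite{F}.

For simple random walk $\{X(k)\}_{k\ge0}$ on the IPC, set
\[
T(n)=\inf\{k:\operatorname{dist}_{\IPC}(X(0),X(k))=n\},\qquad \tau(n)=\inf\{k:|X(k)|_\infty=n\},
\]
where $\operatorname{dist}_{\IPC}$ is the graph distance. If $X(0)=\mathbf 0$, then $\tau(n)\ge T(n)$. We write $\mathbf P^\omega_x$ for the law of the walk started at $x$ in the realization $\omega$. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\kappa=\eta_1^2/(100d^4)$. There is $c>0$ such that for all large $n$, with probability at least $1-\exp(-n^c)$,
\[
\mathbf P^\omega_x\big(T(n)\le n^{2+\kappa}\big)\le\exp(-n^c)\quad\text{for every } x\in\IPC\cap[-n,n]^d.
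\]
In particular, for almost every IPC and almost every walk started at $\mathbf 0$,
\[
\tau(n)\ge T(n)\ge n^{2+\kappa}\quad\text{for all large } n.
\]
\end{theorem}

In the plane the same method gives a much larger exponent. Let $\rho(k)$ be the critical probability that the origin has two disjoint open connections to distance $k$, and let $\eta_{21}>0$ satisfy
\begin{equation}\label{eq:twoarm}
\rho(k)\le Ck^{-\eta_{21}}\pi(k),\qquad k\geq 1.
\end{equation}
By the BK inequality \cite{BK}, one may take $\eta_{21}=\eta_1$.

\begin{theorem}\label{thm:plane}
Let $d=2$ and
\[
\kappa<\frac{2\eta_{21}}{4-2\eta_1-\eta_{21}}.
\]
For almost every IPC and almost every walk started at $\mathbf 0$, we have $\tau(n)\ge T(n)\ge n^{2+\kappa}$ for all large $n$.
\end{theorem}

\begin{Remark}
Since $\eta_2\le1$, the choice $\eta_{21}=\eta_1$ already implies \eqref{eq:dhs}. The best intrinsic bound we know of for the planar IIC is due to Ganguly and Lee \cite{GL}. It is an averaged bound, with $\kappa<2\eta_{21}/(4-2\eta_1)$. On the triangular lattice the one-arm and two-arm exponents are $5/48$ and $0.3566\ldots$ \cite{LSW,NQSZ}. With these values, the formulas in \cite{DHS} give between $0.018$ and $0.055$, that of \cite{GL} gives $0.133\ldots$, and Theorem~\ref{thm:plane} gives $0.142\ldots$.
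\end{Remark}

\begin{Remark}
We do not determine the true exponent in any dimension, and we do not expect either value of $\kappa$ to be sharp. For $3\le d\le10$, Theorem~\ref{thm:main} rests on \cite{F}, from which we use only \eqref{eq:onearm}.
\end{Remark}

The estimate \eqref{eq:onearm} concerns $p_c$ alone, whereas the IPC contains infinitely many edges of weight above $p_c$. In the plane these are controlled through the correlation length \cite{J}. In higher dimensions the correlation length bound of \cite{DKT} is exponential in $(p-p_c)^{-2}$, which is too weak for our purpose. Our last result supplies the missing estimate.

\begin{theorem}\label{thm:weights}
Let $d\ge2$. There is $c>0$ such that for all large $n$, with probability at least $1-\exp(-n^c)$, every edge of the IPC not contained in $[-n,n]^d$ has weight at most $p_c+n^{-\eta_1/(12d)}$.
\end{theorem}

As in \cite{K1,DHS,GL}, the walk is slow because the backbone is a small part of the cluster. The argument of \cite{GL} needs a stationary environment, which the IPC is not. Those of \cite{K1,DHS} need lower bounds on volume, which come from planarity. For Theorem~\ref{thm:main} we instead bound the proportion of backbone sites directly, and for all connected sets at once.

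Among related results, the walk on the high-dimensional IIC is treated in \cite{KN1}, and the walk on the IPC of a regular tree in \cite{AGHS}. Scaling limits for the walk on critical clusters of the triangular lattice were recently constructed in \cite{DMMY}.

Section~\ref{sec:invasion} defines the model and lists the results we quote. Theorem~\ref{thm:weights} is proved in Section~\ref{sec:weights}. Section~\ref{sec:comparison} deduces Theorems~\ref{thm:main} and~\ref{thm:plane} from three volume estimates, which are established in Section~\ref{sec:volume}.

\subsection{Notation}
We write $|x|=|x|_\infty$, $S(n,v)=\{x\in\Z^d:|x-v|\le n\}$, $\partial S(n,v)=\{x:|x-v|=n\}$ and $S(n)=S(n,\mathbf 0)$. The cardinality of $A$ is $\sharp A$. Bond percolation with parameter $p$ has law $\PP_p$, and $\lr$ denotes connection by an open path. The two-arm probability at parameter $p$ is $\rho(p,k)$.

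The constants $c,C$ are positive and may change from line to line. They depend only on $d$, the constants in \eqref{eq:onearm} and \eqref{eq:twoarm}, and a small parameter $\delta$. We write $A\lesssim B$ for $A\le CB$. An event holds \emph{with overwhelming probability} if its probability is at least $1-\exp(-n^c)$ for all large $n$.

\section{Invasion percolation}\label{sec:invasion}

\subsection{Definition of the model}
Give the edges of $\Z^d$ independent weights $w(e)$, uniform on $[0,1]$, with joint law $\PP$. An edge is \emph{$p$-open} if $w(e)\le p$. Start from $G_0=\{\mathbf 0\}$. Among the edges outside $G_i$ with an endpoint in $G_i$, add the one of least weight, together with its endpoints, to obtain $G_{i+1}$. The IPC is $\bigcup_iG_i$. An invaded edge is an \emph{outlet} if it is heavier than all edges invaded after it.

\begin{lemma}\label{lem:basic}
The following hold almost surely.
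\begin{enumerate}
\item[(a)] Every $p_c$-open edge with an endpoint in the IPC belongs to the IPC.
\item[(b)] After reaching a vertex of an infinite $p$-open cluster, the invasion adds only $p$-open edges.
\item[(c)] If $e$ is invaded and is not an outlet, then the $w(e)$-open cluster of $e$ is contained in the IPC.
\end{enumerate}
\end{lemma}
\begin{proof}
When an edge heavier than $p$ is invaded, the $p$-open cluster of every vertex reached earlier has been invaded completely. This gives (b) and (c). By \eqref{eq:onearm} all $p_c$-open clusters are finite, so infinitely many invaded edges are heavier than $p_c$. This gives (a).
\end{proof}

\subsection{Critical and near-critical estimates}
For finite sets $A\subset S\subset\Z^d$, define
\[
\varphi_p(A,S)=\sum_{x\in S,\ x'\notin S,\ x\sim x'}\PP_p(A\lr x\text{ in }S).
\]
We use the following form of Hammersley's bound \cite{DT}:
\begin{equation}\label{eq:phi}
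\varphi_{p_c}(\{y\},S)\ge1\quad\text{for every finite } S\ni y.
\end{equation}
Taking $S=S(m)$, we find $y\in\partial S(m)$ with $\PP_{p_c}(\mathbf 0\lr y\text{ in }S(m))\ge cm^{1-d}$. Viewing this connection from $y$ gives
\begin{equation}\label{eq:half}
\PP_{p_c}\big(\mathbf 0\lr\partial S(m)\text{ in }S(m)\cap\{x_1\ge0\}\big)\ge cm^{1-d}.
\end{equation}

The next five facts concern $d=2$ and are needed only for Theorem~\ref{thm:plane}.
\begin{enumerate}
\item[(P1)] $\rho(k)\ge c/k$ \cite[Lemma~3.20]{K1}. Hence $\eta_1+\eta_{21}\le1$.
\item[(P2)] For large $t$, choose $p(t)>p_c$ with correlation length of order $t$. Then $\rho(p(t),t)\lesssim\rho(t)$ \cite{K3,No}. For $k\ge t$, with probability at least $1-C\exp(-ck/t)$, the box $S(k-1)$ contains a $p(t)$-open circuit around $\mathbf 0$ that lies in an infinite $p(t)$-open cluster \cite[Section~2]{J}.
\item[(P3)] Let $p\ge p_c$, and let $N$ count the sites of $S(t)$ with two disjoint $p$-open connections to $\partial S(t)$. Then $\EE N^j\le j!\,(Ct^2\rho(p,t))^j$ for all $j\ge1$ \cite[Lemma~3 and Section~5.1]{DHS}.
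\item[(P4)] With $\PP_{p_c}$-probability at least $c$, at least $cu^2\pi(u)$ sites of $S(u)$ are connected to $\partial S(2u)$. This is the second moment estimate of \cite{K2}.
\item[(P5)] Almost surely, $S(k)$ contains at most $C\log k$ outlets for all large $k$ \cite{DS}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:weights}}\label{sec:weights}

The proof has three steps. We show that slightly above $p_c$, a long deterministic path is very likely to meet the infinite cluster. Sprinkling transfers this to long open paths. Finally, the invasion soon finds a long open path.

\subsection{Connecting a fixed set to infinity}
We adapt the differential inequality of Duminil-Copin and Tassion \cite{DT}. The new point is that \eqref{eq:onearm} improves \eqref{eq:phi} by a power when the point $y$ is replaced by a long path.

\begin{lemma}\label{lem:fixed}
If $A\subset\Z^d$ is finite and connected, with diameter at least $m\geq 1$, then
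\[
\PP_p(A\nlr\infty)\le\exp\big(-c(p-p_c)m^{\eta_1/2}\big),\qquad p_c\le p<1.
\]
\end{lemma}
\begin{proof}
Let $k=\lfloor\sqrt m\rfloor$. Choose $y_1,\dots,y_L\in A$, with $L\ge c\sqrt m$, so that the boxes $S(k,y_i)$ are disjoint. Work first at $p_c$. Let $N$ be the number of $i$ with $y_i\lr\partial S(k,y_i)$. Fix a finite set $S\supset A$ and $x\in S$, and put
\[
Z_x=\sharp\{i:y_i\lr x\text{ in }S\}.
\]

Suppose $Z_x\ge j+2$, where $j\ge1$. At most one of the boxes contains $x$. So $j+1$ of the points counted by $Z_x$ have open arms in $S$ to the boundaries of their boxes, and these arms are disjoint. Follow an open path in $S$ from $x$ until it first meets one of the arms. This path and that arm connect $x$ to $A$, and they use no edge of the other $j$ arms. The BK inequality gives
\[
\PP_{p_c}(Z_x\ge j+2)\le\PP_{p_c}(A\lr x\text{ in }S)\,\PP_{p_c}(N\ge j).
\]
Therefore $\EE_{p_c}Z_x\le(2+L\pi(k))\,\PP_{p_c}(A\lr x\text{ in }S)$. Sum this over the boundary edges $xx'$ of $S$. By \eqref{eq:phi} the left side sums to at least $L$. Using \eqref{eq:onearm}, we get for all $p\ge p_c$
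\begin{equation}\label{eq:phiA}
\varphi_p(A,S)\ge\varphi_{p_c}(A,S)\ge\frac{L}{2+L\pi(k)}\ge cm^{\eta_1/2}.
\end{equation}

Now take $R$ with $A\subset S(R-1)$, and let $F(p)=\PP_p(A\nlr\partial S(R))$. Let $\mathcal S$ be the set of sites of $S(R)$ not connected to $\partial S(R)$. The event $\{\mathcal S=S\}$ is independent of the edges inside $S$. When $\mathcal S=S\supset A$, the closed pivotal edges are the boundary edges $xx'$ of $S$ with $A\lr x$ in $S$. By Russo's formula and \eqref{eq:phiA},
\[
-F'(p)=\frac1{1-p}\sum_{S\supset A}\PP_p(\mathcal S=S)\,\varphi_p(A,S)\ge cm^{\eta_1/2}F(p).
\]
Integrate from $p_c$ and let $R\to\infty$.
\end{proof}

\subsection{Sprinkling}
The next step is a sprinkling argument of the kind used in \cite{GM,DKT}.

\begin{lemma}\label{lem:sprinkle}
For small $\epsilon>0$ and all $m\geq 1$,
\[
\PP\left(\begin{gathered}\mathbf 0\text{ has a $(p_c+\epsilon)$-open path to }\partial S(m),\\ \text{and its $(p_c+2\epsilon)$-open cluster is finite}\end{gathered}\right)\le\exp\big(-c\epsilon^2m^{\eta_1/2}\big).
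\]
\end{lemma}
\begin{proof}
Put $p=p_c+\epsilon$. Condition on the $p$-open cluster of $\mathbf 0$ having vertex set $A$, where $A$ is finite and meets $\partial S(m)$. Edges with no endpoint in $A$ keep their original law. The boundary edges of $A$ have independent weights, uniform on $(p,1]$.

Let $N$ count the edges $xy$ with $x\in A$ for which $y$ starts an infinite $p$-open path avoiding $A$. The conditional probability that $\mathbf 0$ lies in a finite $(p+\epsilon)$-open cluster is at most $\EE(1-\epsilon)^N$. On the other hand, considering the last exit from $A$ shows that in unconditioned percolation
\[
\PP_p(A\nlr\infty)=\EE(1-p)^N.
\]
Set $\vartheta=\log(1-\epsilon)/\log(1-p)$, so that $c\epsilon\le\vartheta\le1$. Jensen's inequality gives $\EE(1-\epsilon)^N\le\PP_p(A\nlr\infty)^{\vartheta}$, and Lemma~\ref{lem:fixed} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
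Let $m=\lfloor n^{1/(d+2)}\rfloor$ and $r_j=j(m+1)$, so that $r_j\le n$ for $1\le j\le m^d$. As in \cite{CCN}, we make an independent trial each time the invasion reaches a new radius.

Let $x_j$ be the first invaded vertex of $\partial S(r_j)$. It is measurable with respect to the $\sigma$-algebra $\mathcal F_j$ generated by the weights of edges with an endpoint in $S(r_j-1)$. Choose a face of $S(r_j)$ containing $x_j$, and consider the half of $S(m,x_j)$ lying on or beyond that face. The weights in this half-box are independent of $\mathcal F_j$, and they are revealed in $\mathcal F_{j+1}$. By \eqref{eq:half}, given $\mathcal F_j$, the half-box contains a $p_c$-open path from $x_j$ to $\partial S(m,x_j)$ with probability at least $cm^{1-d}$. Hence this happens for some $j\le m^d$ with probability at least $1-e^{-cm}$.

Take $\epsilon=m^{-\eta_1/5}$. By Lemma~\ref{lem:sprinkle} and a union bound, with overwhelming probability every $x\in S(n)$ with a $p_c$-open path to $\partial S(m,x)$ lies in an infinite $(p_c+2\epsilon)$-open cluster. So the invasion reaches such a cluster before it leaves $S(n)$. Since $2\epsilon\le n^{-\eta_1/(12d)}$ for large $n$, Lemma~\ref{lem:basic}(b) gives the result.
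\end{proof}

\section{The comparison argument}\label{sec:comparison}

\subsection{A key lemma}
The following deterministic statement takes the place of the local time estimates in \cite{K1,DHS}. Its proof uses exponential weights in the manner of Agmon \cite{A} and Davies \cite{D}. For a set $U$ of vertices of a graph $G$, let $\partial U$ be the set of edges of $G$ with exactly one endpoint in $U$.

\begin{lemma}\label{lem:key}
Let $G$ be an infinite connected subgraph of $\Z^d$, let $o\in G$, and put $D=\{x:\operatorname{dist}_G(o,x)<n\}$. Let $B$ be a set of vertices, and let $\delta\in(0,1)$ and $\epsilon\in(0,1]$. Assume the following.
\begin{enumerate}
\item[(i)] Every self-avoiding path in $G$ from $o$ to its first exit from $D$ has at least $n/2$ edges with both endpoints in $B$.
\item[(ii)] $\sharp(U\cap B)\le\epsilon\,\sharp U+n^{1-\delta}\sqrt\epsilon\,\sharp\partial U$ for every $U\subset D$.
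\end{enumerate}
Then the exit time $T$ from $D$ of simple random walk on $G$ satisfies
\[
\mathbf P_o\Big(T\le\frac{n^{2-2\delta}}{2\epsilon}\Big)\lesssim n^{d/2}\epsilon^{-1/2}\exp\Big(-\frac{n^\delta}{4d}\Big).
\]
\end{lemma}
\begin{proof}
Set
\[
h=n^{1-\delta}\sqrt\epsilon,\qquad\lambda=\frac{n^{\delta-1}}{2d},\qquad\mu=2\epsilon n^{2\delta-2}.
\]
Then $4d^2\lambda^2h^2=\epsilon$ and $\mu\ge16d\lambda^2\epsilon$. Write $\|\phi\|^2=\sum_x\phi_x^2$ and $\mathcal E(\phi)=\sum_{xy}(\phi_x-\phi_y)^2$, the second sum being over the edges of $G$.

If $\phi$ vanishes off $D$, apply (ii) to $U=\{\phi^2>s\}$ and integrate over $s>0$. With the Cauchy-Schwarz inequality, this gives
\begin{equation}\label{eq:coarea}
\begin{aligned}
\sum_{x\in B}\phi_x^2&\le\epsilon\|\phi\|^2+h\sum_{xy}|\phi_x^2-\phi_y^2|\\
&\le\epsilon\|\phi\|^2+h\sqrt{4d\,\mathcal E(\phi)}\,\|\phi\|
\le2\epsilon\|\phi\|^2+\frac{dh^2}{\epsilon}\mathcal E(\phi).
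\end{aligned}
\end{equation}

Let $u_x=\mathbf E_x(1+\mu)^{-T}$. Then $0\le u\le1$, and
\[
\sum_{y\sim x}(u_x-u_y)=-\mu\deg(x)\,u_x\quad\text{for } x\in D.
\]
Let $f_x$ be the least number of edges with both endpoints in $B$ on a path from $x$ to $G\setminus D$. By (i), $f_o\ge n/2$. Put $g=e^{\lambda f}-1$ and $\phi=gu$; both vanish off $D$. Summing the identity
\[
(\phi_x-\phi_y)^2-(u_x-u_y)(g_x^2u_x-g_y^2u_y)=u_xu_y(g_x-g_y)^2
\]
over all edges yields
\begin{equation}\label{eq:agmon}
\mathcal E(\phi)+\mu\sum_x\deg(x)\,\phi_x^2=\sum_{xy}u_xu_y(g_x-g_y)^2.
\end{equation}

An edge contributes to the right side only if it touches $D$ and has both endpoints in $B$. For such an edge $|f_x-f_y|\le1$, and so $(g_x-g_y)^2\le2\lambda^2(1+g_x)(1+g_y)$. Since $u(1+g)\le1+\phi$, its contribution is at most $2\lambda^2(2+\phi_x^2+\phi_y^2)$. By \eqref{eq:coarea}, the right side of \eqref{eq:agmon} is thus at most
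\[
8d\lambda^2\,\sharp D+4d\lambda^2\sum_{x\in B}\phi_x^2\le8d\lambda^2\,\sharp D+8d\lambda^2\epsilon\|\phi\|^2+\mathcal E(\phi).
\]
It follows that $\|\phi\|^2\le\sharp D/\epsilon\le(2n)^d/\epsilon$. Finally,
\[
\mathbf P_o(T\le1/\mu)\le e\,u_o\le\frac{e\,\|\phi\|}{e^{\lambda n/2}-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Away from the origin, the IPC consists of whole critical clusters joined by slightly supercritical edges. We need one estimate for the clusters and one for the joining edges. Both are proved in Section~\ref{sec:volume}.

Let $\mathcal B_q$ be the set of sites $x$ joined to $\partial S(q,x)$ by two edge-disjoint $p_c$-open paths. For $U\subset\Z^d$, let $b(U)$ be the number of $p_c$-open edges with exactly one endpoint in $U$.

\begin{lemma}\label{lem:backbone}
Fix $\delta>0$ and let $1\le q\le n$. With overwhelming probability, every $U\subset S(2n)$ that is connected by the $p_c$-open edges inside it satisfies
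\[
\sharp(U\cap\mathcal B_q)\lesssim\pi(q)\,\sharp U+q^dn^\delta\,(1+b(U)).
\]
\end{lemma}

\begin{lemma}\label{lem:defects}
Let $0<\theta\le c$. With overwhelming probability, every connected set $U\subset S(2n)$ touches at most $C\theta^{1/d}\,\sharp U+n^{1/4}$ edges with weight in $(p_c,p_c+\theta]$.
\end{lemma}

Choose
\[
a=\frac{\eta_1}{48d^3},\qquad q=\lfloor n^{a/(2d)}\rfloor,\qquad\kappa_0=\frac{a\eta_1}{2d}=\frac{\eta_1^2}{96d^4},\qquad\delta=\frac{\kappa_0}{100}.
\]
Then $q^d\le n^{a/2}$, $\pi(q)\lesssim n^{-\kappa_0}$ and $\kappa_0\le a/4$.

Call an invaded edge \emph{heavy} if it is not $p_c$-open. Apply Theorem~\ref{thm:weights} at radius $n_0=\lfloor n^{1/(4d)}\rfloor$, and Lemma~\ref{lem:defects} with $\theta=n_0^{-\eta_1/(12d)}$. The box $S(n_0)$ has at most $Cn^{1/4}$ edges, and $\theta^{1/d}\lesssim n^{-a}$. Hence, with overwhelming probability,
\begin{equation}\label{eq:heavy}
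\sharp\{\text{heavy edges touching }U\}\lesssim n^{-a}\,\sharp U+n^{1/4}\quad\text{for all connected }U\subset S(2n).
\end{equation}
Assume \eqref{eq:heavy} and the conclusion of Lemma~\ref{lem:backbone}. We check the hypotheses of Lemma~\ref{lem:key} with $G=\IPC$, $B=\mathcal B_q$, $\epsilon=n^{\delta-\kappa_0}$ and any $o\in\IPC\cap S(n)$.

A path as in (i) lies in $S(2n)$ and has length $\ell\ge n$. Its heavy edges cut it into $p_c$-open stretches. A vertex farther than $q$ from both ends of its stretch belongs to $\mathcal B_q$. So the path has at most $Cq^d(n^{-a}\ell+n^{1/4})=o(\ell)$ vertices outside $\mathcal B_q$, and (i) holds for large $n$.

Both sides of (ii) are additive over the components of $U$ in the IPC, so let $U$ be nonempty and connected in the IPC. Split it into its components $U_1,\dots,U_M$ with respect to the $p_c$-open edges inside $U$. By \eqref{eq:heavy}, $M\lesssim n^{-a}\,\sharp U+n^{1/4}$. A $p_c$-open edge leaving $U_i$ must leave $U$, and it belongs to the IPC by Lemma~\ref{lem:basic}(a). Thus $\sum_ib(U_i)\le\sharp\partial U$. Also $\sharp\partial U\ge1$, because the IPC is infinite. Applying Lemma~\ref{lem:backbone} to each $U_i$, we obtain
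\[
\sharp(U\cap\mathcal B_q)\lesssim\pi(q)\,\sharp U+q^dn^\delta(M+\sharp\partial U)\lesssim n^{-\kappa_0}\,\sharp U+n^{1/2}\,\sharp\partial U.
\]
This gives (ii) for large $n$.

Since $\kappa_0-3\delta>\kappa$, Lemma~\ref{lem:key} proves the first assertion of Theorem~\ref{thm:main}. The second follows by applying the Borel-Cantelli lemma to the environment and then to the walk. \qed

\subsection{Proof of Theorem~\ref{thm:plane}}
In the plane we can estimate the backbone and the cluster separately in each box, as in \cite{K1,DHS}. For the cluster we use the following lemma, also proved in Section~\ref{sec:volume}.

\begin{lemma}\label{lem:crossing}
Let $d=2$, $p\ge p_c$ and $C\le u\le t/20$. Then
\[
\PP_p\left(\begin{gathered}\mathbf 0\lr\partial S(t),\text{ and the cluster of $\mathbf 0$ in $S(2t)$}\\ \text{has fewer than }cu^2\pi(u)\text{ sites}\end{gathered}\right)\lesssim t\exp(-ct/u).
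\]
\end{lemma}

Fix a small $\delta>0$. Let $q$ be the largest power of two with
\begin{equation}\label{eq:q}
q^{2-\eta_1-\eta_{21}/2}\le n.
\end{equation}
By (P1), $q\le n$. Write $t_k=\lfloor kn^{-\delta}\rfloor$. Let $B_k$ be the set of sites $x$ with $|x|\ge2k$ that have two disjoint connections to $\partial S(k,x)$ in the IPC. We claim that almost surely, for all large $n$, the following two statements hold.

\smallskip
\noindent(A) \emph{For each power of two $k\in[n^{2\delta},q]$, every box of radius $k$ meeting $S(n)$ contains at most $H_k=Ck^2\rho(t_k)n^\delta$ sites of $B_k$.}
\smallskip

By (P2) and Lemma~\ref{lem:basic}(b), with overwhelming probability all invaded edges outside $S(k-1)$ are $p(t_k)$-open. This includes the two connections of any $x\in B_k$. Cover the box by at most $C(k/t_k)^2$ boxes of radius $t_k$. By (P2) and (P3), each of these contains more than $t_k^2\rho(t_k)n^\delta$ sites with two disjoint $p(t_k)$-open connections to its boundary with probability at most $C\exp(-cn^\delta)$. A union bound and the Borel-Cantelli lemma give (A).

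\smallskip
\noindent(B) \emph{Let $t=t_q$ and $u=\lfloor tn^{-\delta}\rfloor$. For every $x\in\IPC\cap S(n)$, the component of $x$ in $\IPC\cap S(2q,x)$ has at least $V=cu^2\pi(u)$ sites.}
\smallskip

Consider the event in Lemma~\ref{lem:crossing}, translated to a site of $S(2n)$, at a level $p$ that equals $p_c$ or the weight $w(e)>p_c$ of an edge of $S(3n)$. Given $w(e)=p$, the $p$-open edges have law $\PP_p(\,\cdot\mid e\text{ open})\le2\PP_p$. So with overwhelming probability none of these polynomially many events occurs.

Now take a self-avoiding path in the IPC from $x$ to $\partial S(q,x)$. By (P5), for large $n$ it has a subpath $r$ without outlets that joins some $x'\in S(q,x)$ to $\partial S(t,x')$. Let $p$ be the larger of $p_c$ and the maximal weight on $r$. By Lemma~\ref{lem:basic}(a) and (c), the $p$-open cluster of $r$ lies in the IPC. Its component containing $x'$ in $S(2t,x')$ has at least $V$ sites. This proves (B).

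\smallskip
By \eqref{eq:onearm}, \eqref{eq:twoarm}, (P1) and $\rho(t)\le\rho(u)$,
\begin{equation}\label{eq:HV}
H_k\lesssim n^{2\delta}k^{2-\eta_1-\eta_{21}},\qquad \frac{H_q}{V}\lesssim n^{5\delta}\,\frac{\rho(u)}{\pi(u)}\lesssim n^{7\delta}q^{-\eta_{21}}.
\end{equation}
We apply Lemma~\ref{lem:key} with $o=\mathbf 0$, $B=B_q$ and $\epsilon=n^{8\delta}q^{-\eta_{21}}$.

Let a path as in (i) end at $z$. Its vertices at distance at least $2k$ from $\{\mathbf 0,z\}$ belong to $B_k$. By (A), at most $CH_k$ of its vertices are at distance between $2k$ and $4k$ from $\{\mathbf 0,z\}$. Sum over the powers of two $k\in[n^{2\delta},q]$ and use \eqref{eq:q} and \eqref{eq:HV}. The number of vertices of the path outside $B_q$ is then at most
\[
Cn^{4\delta}+Cn^{1+2\delta}q^{-\eta_{21}/2}=o(n),
\]
provided $\delta$ is small. This proves (i).

For (ii), let $U\subset D$ and consider the boxes $S(q,y)$, $y\in q\Z^2$. Suppose such a box contains a site $x\in U\cap B_q$. The component of $x$ in $\IPC\cap S(3q,y)$ either contains an edge of $\partial U$ or is a subset of $U$. In the second case, $S(3q,y)$ contains at least $V$ sites of $U$ by (B). The boxes $S(3q,y)$ have bounded overlap, so (A) gives
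\[
\sharp(U\cap B_q)\lesssim H_q\Big(\frac{\sharp U}{V}+\sharp\partial U\Big)\lesssim n^{-\delta}\big(\epsilon\,\sharp U+n^{1-\delta}\sqrt\epsilon\,\sharp\partial U\big),
\]
again by \eqref{eq:q} and \eqref{eq:HV}. So (ii) holds for large $n$.

Lemma~\ref{lem:key} and the Borel-Cantelli lemma now show that $T(n)\ge\frac12n^{2-10\delta}q^{\eta_{21}}$ for all large $n$, almost surely. Since $q$ is of order $n^{2/(4-2\eta_1-\eta_{21})}$ and $\delta$ is arbitrarily small, the theorem follows. \qed

\section{Derivation of the volume estimates}\label{sec:volume}

\subsection{Proof of Lemma~\ref{lem:backbone}}
Partition $\Z^d$ into cubes of side $4q$, and call $x$ \emph{central} if $S(q,x)$ lies in its cube. There are $4^d$ translates of the partition by vectors of $q\Z^d$, and every site is central for one of them.

Fix one of these partitions, a site $v$, and a finite deterministic set $F$ of edges. Consider critical percolation with the edges of $F$ declared closed. Let $K$ be the cluster of $v$. Call $x$ \emph{marked} if it is central and has two edge-disjoint open paths to $\partial S(q,x)$ in this configuration. We claim that for $z>0$,
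\begin{equation}\label{eq:mart}
\PP\big(\sharp K<\infty,\ \sharp\{x\in K\text{ marked}\}\ge3\pi(q)\,\sharp K+z\big)\le e^{-\beta z},\qquad\beta=\frac1{9(4q)^d}.
\end{equation}

Explore $K$ in steps, starting with $v_1=v$. At step $j$, let $K_j$ be the cluster of $v_j$ inside its cube, and reveal all edges touching $K_j$. Let $v_{j+1}$ be the first site, in a fixed order, that lies outside $K_1\cup\dots\cup K_j$ and is joined to this set by an open edge. Stop if there is none. Let $V_j=\sharp K_j$, and let $Y_j$ be the number of marked sites in $K_j$.

Given the first $j-1$ steps, $K_j$ is the cluster of $v_j$ for independent critical percolation on a subgraph of its cube. If $x\in K_j$ is marked, both of its arms lie in $K_j$. Follow an open path in $K_j$ from $v_j$ until it first meets one of the two arms. This shows that $x\lr v_j$ and $x\lr\partial S(q,x)$ occur disjointly in that subgraph. Applying the BK inequality and summing over $x$, we get
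\[
\EE[Y_j\mid\text{past}]\le\pi(q)\,\EE[V_j\mid\text{past}].
\]
For $s,s'\in[0,\frac13]$ we have
\[
e^{s-s'}\le1+s-s'+s^2+s'^2\le1+2s-\tfrac23s'.
\]
Taking $s=\beta Y_j$ and $s'=3\beta\pi(q)V_j$, we see that $\exp\big(\beta\sum_{i\le j}(Y_i-3\pi(q)V_i)\big)$ is a supermartingale. The maximal inequality gives \eqref{eq:mart}.

Apply \eqref{eq:mart} with $z=n^\delta(1+\sharp F)/\beta$ to all $4^d$ partitions, all $v\in S(2n)$ and all sets $F$ of edges of $S(2n+1)$. The probability that any of these events occurs is at most
\[
\sum_{j\ge0}(Cn^d)^{j+1}\exp\big(-n^\delta(j+1)\big)\le\exp(-n^\delta/2)
\]
for large $n$. Suppose none occurs, and let $U$ be as in the lemma. Take $v\in U$, and let $F$ be the set of the $b(U)$ open edges leaving $U$. Closing $F$ makes $U$ the cluster of $v$. At most $Cq^d\,b(U)$ sites lie within distance $q$ of an edge of $F$. Every other site of $U\cap\mathcal B_q$ keeps its two arms, and so is marked for one of the partitions. Summing over the partitions proves the lemma. \qed

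\subsection{Proof of Lemma~\ref{lem:defects}}
This is a standard count for greedy lattice animals; compare \cite{CGGK}. Let $\lambda=A\theta^{1/d}$, where $A$ is a large constant. For small $\theta$ we have $\lambda\le1$.

Suppose a connected set $U\subset S(2n)$ touches $k\ge\max(2\lambda\,\sharp U,n^{1/4})$ edges with weight in $(p_c,p_c+\theta]$. Walking around a spanning tree of $U$, we can list these edges as $e_1,\dots,e_k$, with endpoints $x_i\in U$ such that
\[
\sum_{i=2}^k|x_i-x_{i-1}|\le2\,\sharp U\le k/\lambda.
\]
The number of such lists is at most
\[
Cn^d\,(2d)^k\,e^{k}\Big(\sum_{x\in\Z^d}e^{-\lambda|x|}\Big)^{k-1}\le Cn^d\,(C\lambda^{-d})^k.
\]
For a given list of distinct edges, all weights lie in $(p_c,p_c+\theta]$ with probability at most $\theta^k$. Choose $A$ so that $C\lambda^{-d}\theta=CA^{-d}\le e^{-1}$, and sum over $k\ge n^{1/4}$. \qed

\subsection{Proof of Lemma~\ref{lem:crossing}}
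We use a variant of the lowest crossing argument of \cite{K1} and \cite[Section~5.3]{DHS}. By symmetry, at the cost of a factor $4$, we may assume that the cluster of $\mathbf 0$ in $S(t)$ contains a left-right crossing of $J=[0,t]\times[-t,t]$.

Let $R_1$ be the lowest open crossing of $J$, and let $R_{i+1}$ be the lowest one lying strictly above $R_i$ (see \cite[Proposition~2.3]{K4}). There are at most $2t+1$ of these, and every open crossing shares a vertex with one of them. The event $\{R_i=r\}$ depends only on the edges on or below $r$. It therefore suffices to show that, given $R_i=r$, the cluster of $r$ in $S(2t)$ has at least $cu^2\pi(u)$ sites with probability at least $1-\exp(-ct/u)$.

For $1\le j\le t/(5u)-1$, lower a box of radius $u+1$ along the vertical line $x_1=5uj$, starting above $J$, until it first meets $r$. Let $z_j$ be its final centre. Then $S(u,z_j)$ lies strictly above $r$. The boxes $S(2u,z_j)$ are disjoint and contained in $S(2t)\cap\{0<x_1<t\}$.

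Resample the edges on or below $r$, which produces a configuration with law $\PP_p$. In it, let $A_j$ be the event that
\begin{enumerate}
\item there is an open circuit around $z_j$ in $S(2u,z_j)\setminus S(u+1,z_j)$, and
\item at least $cu^2\pi(u)$ sites of $S(u,z_j)$ are connected to $\partial S(2u,z_j)$.
\end{enumerate}
The events $A_j$ are independent. By the Russo-Seymour-Welsh estimates, (P4), the Harris-FKG inequality and monotonicity in $p$, each has probability at least $c$. So one of them occurs with probability at least $1-\exp(-ct/u)$.

On $A_j$, the sites in (2) are connected to the circuit, and the circuit meets $r$. Follow such a connection from one of these sites until it first meets $r$. It stays above $r$ until then, so it uses no resampled edge and is open in the original configuration. Thus all these sites belong to the cluster of $r$ in $S(2t)$. \qed

\end{document}
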